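\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A necessary and sufficient condition for the large deviation principle for weighted Riesz interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
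\maketitle

\begin{abstract}
We determine all base measures $\nu$ on a closed set $K\subset\R^d$ for which the empirical measures of the weighted Riesz ensemble obey the large deviation principle governed by the weighted energy. For the kernel $|x|^{-\alpha}$, $0<\alpha<d$, the condition is that the sets $\{x:\nu(B(x,r))>\exp(-r^{-\alpha})\}$ have locally, as $r\to0$, at least the capacity of $K$. No regularity of $K$ or $\nu$ is assumed. The logarithmic kernel is also covered. As a consequence, the Stahl-Totik criterion $\Lambda^*$ for regularity of a measure in the plane is necessary as well as sufficient.
\end{abstract}

\section{Introduction}
Let $d\geq2$ and $0\leq\alpha<d$. Put $w(t)=t^{-\alpha}$ if $\alpha>0$ and $w(t)=\log(1/t)$ if $\alpha=0$, and let $W(y)=w(|y|)$ for $y\in\R^d$. Let $K\subset\R^d$ be a closed set of positive capacity for this kernel, $\nu$ a locally finite positive measure on $K$ with infinite support, and $Q:K\to\R$ continuous. If $K$ is unbounded we also require
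\begin{equation}\label{growth}
\int_Ke^{-2Q}d\nu<\infty\quad\text{and}\quad\lim_{|x|\to\infty}q(x)=\infty,
\end{equation}
where $q=Q$ if $\alpha>0$ and $q(x)=Q(x)-\log(1+|x|)$ if $\alpha=0$. We study the probability measures
\begin{equation}\label{ens}
Prob_n:=\frac1{Z_n}\exp\Bigl[-\sum_{i\neq j}W(x_i-x_j)-2n\sum_{j=1}^nQ(x_j)\Bigr]d\nu(x_1)\cdots d\nu(x_n)
\end{equation}
on $K^n$. Write $\MM(E)$ for the probability measures carried by a Borel set $E$, and $\sigma_n$ for the law under $Prob_n$ of the empirical measure $j_n(\bx)=\frac1n\sum_j\delta_{x_j}\in\MM(K)$. The weighted energy and its minimum are
$$I^Q(\mu):=\iint\bigl[W(x-y)+Q(x)+Q(y)\bigr]d\mu(x)d\mu(y),\qquad V_Q:=\inf_{\MM(K)}I^Q.$$
We write $I$ for $I^0$. The question is for which $\nu$ the sequence $\{\sigma_n\}$ satisfies a large deviation principle (LDP) with speed $n^2$ and rate function $I^Q-V_Q$.

Two kinds of sufficient conditions are known. Bloom, Levenberg and Wielonsky \cite{BLW} prove the LDP for $\alpha>0$ when $K$ is compact and $\nu$ has a strong Bernstein-Markov property; see \cite{BLW2} for the logarithmic case. They derive this property from a bound $\nu(B(x,r))\geq cr^T$ when $K$ is locally quasiconvex and its local dimension is bounded below. The other approach \cite{CGZ,Be1,DLR,GZ} assumes that measures on $K$ can be approximated in energy by measures absolutely continuous with respect to $\nu$, which excludes discrete $\nu$. For $d-2\leq\alpha<d$, and under regularity assumptions, Berman \cite{Be2} identifies the measures with this approximation property as the strongly determining ones. He shows that the property is not necessary for the LDP, and he ties the LDP for the logarithmic gas on the real line to the Bernstein-Markov inequality. He also raises the problem of characterizing, in potential-theoretic terms, the measures for which the LDP holds at zero temperature. We solve this problem for the ensemble (\ref{ens}).

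Our condition is modelled on the criterion $\Lambda^*$ of Stahl and Totik \cite[Section 4.2]{ST}. Fix any $T>0$ if $\alpha>0$, and any $T>d$ if $\alpha=0$. With $B(x,r)$ the open ball, define the open sets
\begin{equation}\label{Er}
E_r:=\{x\in\R^d:\ \nu(B(x,r))>e^{-Tw(r)}\}.
\end{equation}
Note that $x$ ranges over $\R^d$ and not only over $K$. For a bounded Borel set $E$, of diameter at most $1/2$ if $\alpha=0$, let $\Cp(E):=1/\inf_{\MM(E)}I$.

Section 2 translates capacity conditions into approximation in energy. The central step is in Section 3, where we show that the sets $E_r$ decide which measures can be imitated by configurations of non-negligible $\nu$-volume. Section 4 treats the free energy, and Section 5 completes the proof and gives mass-density conditions. Unbounded sets are included, as requested in Problem 3 of \cite{BLW}. In Section 6 we characterize strong Bernstein-Markov measures on sets without thin points and answer Problem 2 of \cite{BLW}. There we also prove that $\Lambda^*$ is necessary for regularity, a question recorded in \cite{BLPW,P}. Our main result is the following.

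\begin{theorem}\label{main}
Let $0\leq\alpha<d$ and let $K,\nu,Q$ be as above. The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $\{\sigma_n\}$ satisfies a large deviation principle on $\MM(K)$ with speed $n^2$ and good rate function $I^Q-V_Q$.
\item[(b)] For every open ball $B$ of radius at most $1/4$,
$$\liminf_{r\to0}\Cp(E_r\cap B)\geq\Cp(K\cap B).$$
\item[(c)] There are $c>0$ and $\delta_0\in(0,1/4]$ such that $\liminf_{r\to0}\Cp(E_r\cap B)\geq c\Cp(K\cap B)$ for every open ball $B$ centered on $K$ of radius less than $\delta_0$.
\end{enumerate}
These conditions imply $Z_n^{1/n^2}\to e^{-V_Q}$. If $K$ is compact and $d-2<\alpha<d$, they are also equivalent to
\begin{enumerate}
\item[(d)] $\lim_{r\to0}\Cp(E_r)=\Cp(K)$.
\end{enumerate}
In particular, (a) does not depend on $Q$, and (b) does not depend on $T$.
\end{theorem}

\section{Riesz potential theory}

We metrize weak convergence of probability measures by
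$$\rho(\mu,\mu'):=\sup\Bigl\{\int f\,d(\mu-\mu'):\ |f|\leq1,\ \mathrm{Lip}(f)\leq1\Bigr\}.$$
We write $U^\mu=W*\mu$ for the potential, $I(\mu,\xi)=\int U^\mu d\xi$ for the mutual energy, and $W_M=\min(W,M)$ for $0<M\leq\infty$. Let $\EE(K)$ be the set of compactly supported $\mu\in\MM(K)$ with $I(\mu)<\infty$. Positive capacity means that $\EE(K)\neq\emptyset$. Measures in $\EE(K)$ have no atoms. If $K$ is compact, $I^Q$ has a unique minimizer $\mu_{K,Q}$ in $\MM(K)$, by strict convexity of the energy (\cite[Chapter I]{La}, \cite[Chapter 4]{BHS}). For $Q=0$ we denote it by $\mu_K$.

There is a constant $A_0=A_0(d,\alpha)$ such that
\begin{equation}\label{doub}
w(t/3)\leq A_0w(t),\qquad 0<t\leq1/2,
\end{equation}
and such that, for positive measures $\xi,\xi'$ carried by a common set of diameter at most $1/2$,
\begin{equation}\label{cs}
I(\xi,\xi')\leq A_0\bigl(I(\xi)+I(\xi')\bigr).
\end{equation}
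The first inequality is clear. For the second, note that on $|y|\leq1/2$ the kernel $W(y)$ is comparable to $\int_1^\infty e^{-s|y|^2}s^{\alpha/2-1}ds$, and that Gaussian kernels are positive definite.

\begin{lemma}\label{ui}
Let $\mu\in\EE(K)$. Let $\pi_n$ be positive measures on a fixed compact subset of $\R^d\times\R^d$ which converge weakly to $\mu\otimes\mu$, and let $M_n\in(0,\infty]$ tend to $\infty$. Then $\liminf_n\int W_{M_n}(x-y)d\pi_n\geq I(\mu)$. These integrals converge to $I(\mu)$ if and only if
\begin{equation}\label{uieq}
\lim_{\delta\to0}\limsup_{n\to\infty}\int_{|x-y|<\delta}W_{M_n}(x-y)\,d\pi_n=0.
\end{equation}
The same holds for families indexed by $r\to0$.
\end{lemma}

\begin{proof}
For $\delta<1/2$ let $\chi_\delta$ be continuous with $1_{B(0,\delta)}\leq\chi_\delta\leq1_{B(0,2\delta)}$. For large $n$, the function $(1-\chi_\delta)W_{M_n}$ equals the continuous function $(1-\chi_\delta)W$. Hence its $\pi_n$-integral tends to $\int(1-\chi_\delta)W\,d(\mu\otimes\mu)$, and this tends to $I(\mu)$ as $\delta\to0$. The remainder $\int\chi_\delta W_{M_n}d\pi_n$ is nonnegative and lies between the integrals in (\ref{uieq}) for $\delta$ and for $2\delta$.
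\end{proof}

\begin{definition}
A family $\{F_r\}_{r>0}$ of Borel subsets of $\R^d$ {\it approximates} $\mu\in\EE(K)$ if for all small $r$ there are $\mu_r\in\MM(F_r)$, supported in a fixed compact set, such that $\mu_r\to\mu$ weakly and $I(\mu_r)\to I(\mu)$ as $r\to0$.
\end{definition}

\begin{remark}\label{rem}
(i) If $U$ is open and $\mu(U)=1$, we may take the $\mu_r$ to be carried by $U$. Indeed, $\mu_r(U)\to1$, and (\ref{uieq}) passes from $\mu_r\otimes\mu_r$ to the normalized restrictions.

(ii) For $\{F_r\}$ to approximate $\mu$, it is enough that for every $\eps>0$ and all $r<r(\eps)$ there be $\mu'\in\MM(F_r)$, supported in a fixed compact set, with $\rho(\mu',\mu)<\eps$ and $I(\mu')<I(\mu)+\eps$. One lets $\eps$ tend to $0$ slowly with $r$ and uses Lemma \ref{ui}. In particular, suppose that $\{F_r\}$ approximates measures $\mu^k$ supported in a fixed compact set, that $\mu^k\to\mu$, and that $I(\mu^k)\to I(\mu)$. Then $\{F_r\}$ approximates $\mu$.
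\end{remark}

In the next proposition, the improvement of the constant $c$ to $1$ is in the spirit of the instability of capacity, cf.\ \cite{He}.

\begin{proposition}\label{local}
Each of the conditions (b) and (c) of Theorem \ref{main} holds if and only if $\{E_r\}$ approximates every $\mu\in\EE(K)$.
\end{proposition}

\begin{proof}
Suppose every $\mu\in\EE(K)$ is approximated. If $\mu\in\MM(K\cap B)$ has finite energy, Remark \ref{rem}(i) gives $\liminf_r\Cp(E_r\cap B)\geq1/I(\mu)$. This proves (b), and (b) implies (c).

Assume (c) and let $\mu\in\EE(K)$. For small $\delta>0$, partition $\R^d$ by a grid of half-open cubes $P$ of diameter $\delta$, and keep the finitely many cubes with $\mu(P)>0$. For each of them choose $z_P\in K\cap P$ and put $B_P=B(z_P,2\delta)\supset P$. Then $\Cp(K\cap B_P)\geq\mu(P)^2/I(\mu|_P)$. By (c), for all small $r$ there are measures $\xi_P$ of mass $\mu(P)$, carried by $E_r\cap B_P$, with
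$$I(\xi_P)\leq\frac2c\,I(\mu|_P).$$
The measure $\xi=\sum_P\xi_P$ belongs to $\MM(E_r)$, and $\rho(\xi,\mu)\leq3\delta$.

Call $P,P'$ close if $\dist(P,P')<12\delta$. The number of cubes close to a given one is bounded in terms of $d$. By (\ref{cs}),
$$\sum_{P,P'\text{ close}}I(\xi_P,\xi_{P'})\leq A\sum_PI(\mu|_P)\leq A\iint_{|x-y|\leq\delta}W(x-y)\,d\mu(x)d\mu(y),$$
where $A$ depends only on $d,\alpha,c$. The right side tends to $0$ with $\delta$. Let $X_\delta$ be the union of the products $P\times P'$ over the other pairs. These pairs contribute to $I(\xi)$ at most
$$\iint_{X_\delta}w(|x-y|-6\delta)\,d\mu(x)d\mu(y).$$
On $X_\delta$ the integrand lies between $w(|x-y|)$ and $w(|x-y|/2)$. By dominated convergence the integral tends to $I(\mu)$ as $\delta\to0$. Now apply Remark \ref{rem}(ii).
\end{proof}

\begin{proposition}\label{global}
Let $K$ be compact, extend $Q$ continuously to $\R^d$, and let $F_r$ be Borel subsets of $\{x:\dist(x,K)\leq r\}$.
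\begin{enumerate}
\item $\{F_r\}$ approximates $\mu_{K,Q}$ if and only if $\inf_{\MM(F_r)}I^Q\to V_Q$.
\item If $d-2<\alpha<d$ and $\{F_r\}$ approximates $\mu_K$, then it approximates every $\mu\in\EE(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\mu_r\in\MM(F_r)$, all weak limit points as $r\to0$ lie in $\MM(K)$. Thus $\liminf_rI^Q(\mu_r)\geq V_Q$ by lower semicontinuity. If $I^Q(\mu_r)\to V_Q$, the only limit point is $\mu_{K,Q}$, and then $I(\mu_r)\to I(\mu_{K,Q})$. This gives both implications in 1.

For 2., let $\mu_r\in\MM(F_r)$ be approximating measures for $\mu_K$. If $f\geq0$ is continuous and $\int f\,d\mu_K=1$, then by Lemma \ref{ui} the measures $f\mu_r/\int f\,d\mu_r$ show that $f\mu_K$ is approximated. A bounded Borel density is the $\mu_K$-a.e.\ limit of uniformly bounded continuous densities. By dominated convergence and Remark \ref{rem}(ii), every probability measure bounded by a multiple of $\mu_K$ is therefore approximated. It remains to show that any $\mu\in\EE(K)$ is a limit of such measures, weakly and with convergence of energies.

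We use the following classical facts, valid for $d-2<\alpha<d$ \cite[Chapters II and IV]{La}. Here q.e.\ means outside a set of zero capacity.
\begin{itemize}
\item For each positive measure $\xi$ of finite energy there is a unique positive measure $\xi^K$ on $K$ of finite energy, its balayage, with $U^{\xi^K}=U^\xi$ q.e.\ on $K$.
\item $U^{\mu_K}=I(\mu_K)$ q.e.\ on $K$.
\item The measure $\omega=a(R^2-|x|^2)^{(\alpha-d)/2}dx$ on $B(0,R)$ has constant potential in $B(0,R)$.
\end{itemize}
By uniqueness, balayage is additive and positively homogeneous, hence monotone. Choose $R$ with $K\subset B(0,R-1)$, and choose $a$ so that the constant potential is $I(\mu_K)$. Then $\omega^K=\mu_K$.

Let $\xi_t$ be the convolution of $\mu$ with normalized Lebesgue measure on $B(0,t)$, $t<1$. It has bounded density, so $\xi_t\leq A_t\omega$ for some constant $A_t$. Hence $\xi_t^K\leq A_t\mu_K$. In the energy inner product, $\xi_t-\xi_t^K$ is orthogonal to all measures of finite energy on $K$. Therefore
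$$I(\xi_t^K-\mu)\leq I(\xi_t-\mu)=c_{d,\alpha}\int|\hat\xi_t(u)-\hat\mu(u)|^2|u|^{\alpha-d}du,$$
which tends to $0$ with $t$ by dominated convergence. For positive measures on $K$, convergence in the energy norm implies weak convergence \cite[Chapter I]{La}. So the normalized measures $\xi_t^K/\xi_t^K(K)$ have the required properties.
\end{proof}

\section{Volume estimates for configurations}

Let $H_n(\bx)=\sum_{i\neq j}W(x_i-x_j)$, and let $\nu^n$ denote the product measure. For $\mu\in\EE(K)$ and $\eps>0$ put $S_\mu=\{x\in K:\dist(x,\supp\mu)\leq1\}$ and
$$\Omega_n(\mu,\eps):=\bigl\{\bx\in S_\mu^n:\ \rho(j_n(\bx),\mu)<\eps,\ H_n(\bx)<n^2(I(\mu)+\eps)\bigr\}.$$
We call $\mu$ {\it attainable} if
$$\liminf_{n\to\infty}\frac1{n^2}\log\nu^n(\Omega_n(\mu,\eps))\geq0\quad\text{for every }\eps>0.$$
This notion involves neither $Q$ nor $T$. We will show that $\mu$ is attainable exactly when $\{E_r\}$ approximates it.

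The relevant scale is $w(r)\asymp n$. It is the scale at which $n$ balls of radius $r$ have self-energy of order one, familiar from the theory of perforated domains \cite{CM}. Since $\nu$ may be discrete, we first work with the kernel $W_n$ truncated at height $n$.

\begin{lemma}\label{tau}
Suppose $\{E_r\}$ approximates $\mu\in\EE(K)$, and let $\eta>0$. For large $n$ there are $\tau_n\in\MM(S_\mu)$ with $\tau_n\leq e^{\eta n}\nu$, $\tau_n\to\mu$ weakly, and
\begin{equation}\label{tauui}
\lim_{\delta\to0}\limsup_{n\to\infty}\iint_{|x-y|<\delta}W_n(x-y)\,d\tau_n(x)d\tau_n(y)=0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\eta\leq T$. Define $r_n$ by $Tw(r_n)=\eta n$. Let $\mu_n\in\MM(E_{r_n})$ be approximating measures, carried by the open $1/2$-neighborhood of $\supp\mu$. Set
$$\tau_n:=\int\frac{\nu|_{B(x,r_n)}}{\nu(B(x,r_n))}\,d\mu_n(x).$$
Then $\tau_n\leq e^{\eta n}\nu$ by (\ref{Er}), and $\rho(\tau_n,\mu_n)\leq r_n$.

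Let $2r_n<\delta\leq1/4$. Suppose that $x'\in B(x,r_n)$, $y'\in B(y,r_n)$ and $|x'-y'|<\delta$. Then $|x-y|<2\delta$ and $\max(|x'-y'|,r_n)\geq|x-y|/3$. By (\ref{doub}),
$$W_n(x'-y')\leq\frac T\eta\min\{W(x'-y'),w(r_n)\}\leq\frac{A_0T}\eta\,W(x-y).$$
So the integral in (\ref{tauui}) is at most $(A_0T/\eta)\iint_{|x-y|<2\delta}W\,d\mu_nd\mu_n$. Since $I(\mu_n)\to I(\mu)$, Lemma \ref{ui} gives (\ref{tauui}).
\end{proof}

The truncation is removed by the deletion method of probabilistic combinatorics.

\begin{proposition}\label{suff}
If $\{E_r\}$ approximates $\mu\in\EE(K)$, then $\mu$ is attainable.
\end{proposition}

\begin{proof}
Fix $\eps,\eta>0$ and take $\tau_n$ from Lemma \ref{tau}. By Lemma \ref{ui}, $\iint W_n\,d\tau_nd\tau_n\to I(\mu)$. By (\ref{tauui}),
$$p_n:=(\tau_n\otimes\tau_n)\{(x,y):W(x-y)\geq n\}=o(1/n).$$
Choose positive integers $l_n=o(n)$ with $n^2p_n/l_n\to0$, and let $N=n+l_n$. Fix $A\geq0$ with $W(x-y)+A\geq0$ for $x,y\in S_\mu$. Let $X_1,\dots,X_N$ be independent with law $\tau_n$, and consider the events
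\begin{enumerate}
\item at most $l_n$ pairs $i<j$ have $W(X_i-X_j)\geq n$;
\item $\rho(j_N(X_1,\dots,X_N),\mu)<\eps/2$;
\item $\sum_{i\neq j}\bigl(W_n(X_i-X_j)+A\bigr)\leq N^2(I(\mu)+A+\eps/2)$.
\end{enumerate}
The probability of the first tends to $1$ by Markov's inequality. So does that of the second, by Chebyshev's inequality applied to a finite net of the test functions defining $\rho$ on $S_\mu$. The sum in the third is nonnegative, and for large $n$ its mean is at most $N^2(I(\mu)+A+\eps/4)$. So the probability of the third event is bounded away from $0$. Hence, for large $n$, all three occur with probability at least some $p>0$.

When they do, delete $l_n$ of the points, including one from each pair counted in the first event. On the remaining configuration $\bx$ the kernels $W$ and $W_n$ agree, so
$$H_n(\bx)+An(n-1)\leq N^2(I(\mu)+A+\eps/2).$$
The empirical measure has moved by at most $2l_n/N$. Thus $\bx\in\Omega_n(\mu,\eps)$ for large $n$. A union bound over the $n$-element sets of indices gives $p\leq2^N\tau_n^n(\Omega_n(\mu,\eps))$. Consequently
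$$\nu^n(\Omega_n(\mu,\eps))\geq p\,2^{-N}e^{-\eta n^2}.$$
Since $\eta$ is arbitrary, $\mu$ is attainable.
\end{proof}

For the converse we use configurations with many more than $w(r)$ points. We state it for general families, since it will be used again in Section 6.

\begin{proposition}\label{nec}
Let $\mu\in\EE(K)$ be attainable and let $\{F_r\}$ be Borel sets. Suppose there are $a>0$, $b\geq1$ and Borel sets $D_r$ such that, for all small $r$,
\begin{enumerate}
\item $\nu(D_r)\leq e^{-aw(r)}$;
\item for each $x\in S_\mu\setminus D_r$ there is $\lambda_x\in\MM(F_r\cap B(x,r))$ with $U^{\lambda_x}\leq bw(r)$ on $\R^d$.
\end{enumerate}
Then $\{F_r\}$ approximates $\mu$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ and let $n=\lceil w(r)/\eps\rceil$. For small $r$ we have $w(r)\geq\eps n/2$. The configurations in $S_\mu^n$ with at least $\eps n$ coordinates in $D_r$ then have $\nu^n$-measure at most
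$$2^n(1+\nu(S_\mu))^n\exp(-a\eps^2n^2/2).$$
Since $\mu$ is attainable, this is less than $\nu^n(\Omega_n(\mu,\eps))$ for small $r$. So some $\bx\in\Omega_n(\mu,\eps)$ has fewer than $\eps n$ coordinates in $D_r$.

Now let $\eps$ tend to $0$ slowly with $r$. For each small $r$ we obtain $n=n(r)$ and $\bx\in S_\mu^n$ with
$$w(r)/n\to0,\qquad j_n(\bx)\to\mu,\qquad\limsup_{r\to0}H_n(\bx)/n^2\leq I(\mu).$$
After renumbering, $x_1,\dots,x_m\notin D_r$, where $m/n\to1$. By Lemma \ref{ui}, the measures $\pi_r=n^{-2}\sum_{i\neq j}\delta_{(x_i,x_j)}$ satisfy (\ref{uieq}) for the untruncated kernel.

Put $\mu_r=\frac1m\sum_{i\leq m}\lambda_{x_i}\in\MM(F_r)$. Clearly $\mu_r\to\mu$. For $i\neq j$ we have
$$I(\lambda_{x_i},\lambda_{x_j})\leq b\,w(|x_i-x_j|/3)\quad\text{whenever }|x_i-x_j|\leq1/2.$$
Indeed, if $|x_i-x_j|\leq3r$ this follows from the bound on the potentials. Otherwise the two balls are at distance at least $|x_i-x_j|/3$. Hence, for $2r<\delta\leq1/4$, (\ref{doub}) gives
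$$\iint_{|x-y|<\delta}W(x-y)\,d\mu_r(x)d\mu_r(y)\leq\frac{bw(r)}m+\frac{bA_0n^2}{m^2}\int_{|x-y|<2\delta}W(x-y)\,d\pi_r.$$
Let $r\to0$ and then $\delta\to0$. By Lemma \ref{ui}, $I(\mu_r)\to I(\mu)$.
\end{proof}

\begin{theorem}\label{key}
A measure $\mu\in\EE(K)$ is attainable if and only if $\{E_r\}$ approximates it.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{suff}. For the other we apply Proposition \ref{nec} with $F_r=E_r$ and
$$D_r=\{x\in S_\mu:\ \nu(B(x,r/2))\leq e^{-Tw(r)}\}.$$
A maximal $r/2$-separated subset of $D_r$ has $O(r^{-d})$ points, and the balls of radius $r/2$ about them cover $D_r$. Thus $\nu(D_r)=O(r^{-d}e^{-Tw(r)})$. By the choice of $T$, this is at most $e^{-aw(r)}$ for some $a>0$ and all small $r$. If $x\in S_\mu\setminus D_r$, then $B(x,r/2)\subset E_r$. We take for $\lambda_x$ normalized Lebesgue measure on this ball. Its potential is at most a constant times $w(r)$ because $\alpha<d$.
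\end{proof}

\section{Free energy asymptotics and a.s.\ convergence}

Adding a constant to $Q$ changes none of $Prob_n$, $I^Q-V_Q$ and $Z_n^{1/n^2}e^{V_Q}$. In the proofs of this section and of Theorem \ref{main} we may therefore assume that $q\geq0$ and that $\tilde\nu:=e^{-2Q}\nu$ has mass at most $1$. Then $\tilde\nu\leq\nu$ and
$$k(x,y):=W(x-y)+Q(x)+Q(y)\geq q(x)+q(y)\geq0.$$
It follows that $I^Q$ is lower semicontinuous and, by (\ref{growth}), has compact sublevel sets. For a Borel set $\Gamma\subset\MM(K)$ put
$$L_n(\bx):=\sum_{i\neq j}k(x_i,x_j),\qquad Z_n(\Gamma):=\int_{j_n^{-1}(\Gamma)}e^{-L_n}d\tilde\nu^n.$$
Then $Z_n=Z_n(\MM(K))$ and $\sigma_n(\Gamma)=Z_n(\Gamma)/Z_n$. We have $0<Z_n\leq1$, the positivity coming from the infinite support of $\nu$. We begin with the standard upper bound.

\begin{lemma}\label{upper}
If $\Gamma\subset\MM(K)$ is closed and $a<\inf_\Gamma I^Q$, then $L_n>an^2$ on $j_n^{-1}(\Gamma)$ for all large $n$. Hence $\limsup_nn^{-2}\log Z_n(\Gamma)\leq-\inf_\Gamma I^Q$.
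\end{lemma}

\begin{proof}
Suppose that $\mu_n=j_n(\bx^{(n)})\in\Gamma$ and $L_n(\bx^{(n)})\leq an^2$ along a subsequence. Then $\int q\,d\mu_n$ is bounded, so a further subsequence converges to some $\mu\in\Gamma$. For $M>0$ we have $\iint\min(k,M)\,d\mu_nd\mu_n\leq a+M/n$. Letting $n\to\infty$ and then $M\to\infty$ gives $I^Q(\mu)\leq a$, a contradiction.
\end{proof}

The next lemma discards points that lie far from the support of $\mu$.

\begin{lemma}\label{del}
Let $\mu\in\EE(K)$, let $U\supset\supp\mu$ be open, and let $0<\eps\leq1/10$. Put
$$\Lambda_m=\{\by\in(K\cap U)^m:\ \rho(j_m(\by),\mu)<5\eps\}.$$
There is an open neighborhood $G$ of $\mu$ such that
$$\int_{\Lambda_m}e^{-L_m}d\tilde\nu^m\geq2^{-n}Z_n(G)\quad\text{whenever }(1-2\eps)n\leq m\leq(1-\eps)n.$$
\end{lemma}

\begin{proof}
Take $G=\{\tau:\tau(U)>1-\eps,\ \rho(\tau,\mu)<\eps\}$. If $j_n(\bx)\in G$, some $m$ coordinates of $\bx$ lie in $U$. They form a configuration $\by$ with $\rho(j_m(\by),j_n(\bx))\leq2(n-m)/n\leq4\eps$, so $\by\in\Lambda_m$. Also $L_m(\by)\leq L_n(\bx)$ because $k\geq0$. Sum over the possible sets of indices and integrate out the other coordinates.
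\end{proof}

\begin{proposition}\label{lower}
A measure $\mu\in\EE(K)$ is attainable if and only if
\begin{equation}\label{lb}
\liminf_{n\to\infty}\frac1{n^2}\log Z_n(G)\geq-I^Q(\mu)\quad\text{for every open }G\ni\mu.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa>0$. Since $Q$ is continuous on the compact set $S_\mu$, we have
\begin{equation}\label{LH}
\Bigl|L_n(\bx)-H_n(\bx)-2n^2\int Q\,d\mu\Bigr|\leq\kappa n^2
\end{equation}
for $n$ large and $\bx\in S_\mu^n$ with $j_n(\bx)$ close enough to $\mu$.

Suppose $\mu$ is attainable. For small $\eps$ and large $n$, the set $\Omega_n(\mu,\eps)$ lies in $j_n^{-1}(G)$, and $L_n\leq n^2(I^Q(\mu)+2\kappa)$ on it. The density $e^{-2Q}$ is bounded below on $S_\mu$, so (\ref{lb}) follows.

Conversely, assume (\ref{lb}). Fix $\eps_0>0$ and $0<\kappa<\eps_0/4$. Apply Lemma \ref{del} with $U=\{x:\dist(x,\supp\mu)<1\}$ and $n=\lceil m/(1-\eps)\rceil$. If $\eps<\eps_0/5$ is small enough, then for all large $m$
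$$\int_{\Lambda_m}e^{-L_m}d\tilde\nu^m\geq e^{-m^2(I^Q(\mu)+\kappa)}.$$
For small $\eps$ and large $m$ we also have two lower bounds on $L_m$. By Lemma \ref{upper} and lower semicontinuity of $I^Q$, we have $L_m\geq m^2(I^Q(\mu)-\kappa)$ on $\Lambda_m$. By (\ref{LH}), we have $L_m\geq m^2(I^Q(\mu)+3\kappa)$ on $\Lambda_m\setminus\Omega_m(\mu,\eps_0)$. Therefore
$$e^{-\kappa m^2}\leq e^{\kappa m^2}\nu^m(\Omega_m(\mu,\eps_0))+e^{-3\kappa m^2}.$$
As $\kappa$ is arbitrarily small, $\mu$ is attainable.
\end{proof}

An LDP controls only the ratios $Z_n(\Gamma)/Z_n$. To use Proposition \ref{lower} we must exclude a loss of order $n^2$ in the exponent that is common to all $\Gamma$. We do this by placing two systems side by side.

\begin{proposition}\label{norm}
If condition (a) of Theorem \ref{main} holds, then $Z_n^{1/n^2}\to e^{-V_Q}$.
\end{proposition}

\begin{proof}
Let $c_n=-n^{-2}\log Z_n-V_Q$. By Lemma \ref{upper}, $\liminf_nc_n\geq0$.

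Restricting a measure in $\EE(K)$ to two small balls, we find $\mu_1,\mu_2\in\EE(K)$ whose supports have bounded open neighborhoods $U_1,U_2$ with disjoint closures. Put $\mu=(\mu_1+\mu_2)/2$ and $J=\iint k\,d\mu_1d\mu_2$, so that
$$4I^Q(\mu)=I^Q(\mu_1)+I^Q(\mu_2)+2J.$$
Fix $\kappa>0$. Below, $\eps\leq1/10$ is small depending on $\kappa$, and $N$ is large depending on both. Let
$$m_1=\lceil N/2\rceil,\qquad m_2=\lfloor N/2\rfloor,\qquad n=\lceil m_1/(1-\eps)\rceil.$$
Let $\Lambda^i\subset K^{m_i}$ be the set of Lemma \ref{del} for $\mu_i,U_i,\eps$. That lemma and the lower bound in the LDP give
$$\int_{\Lambda^i}e^{-L_{m_i}}d\tilde\nu^{m_i}\geq\exp\Bigl[-n^2c_n-\frac{N^2}4\bigl(I^Q(\mu_i)+\kappa\bigr)\Bigr],\qquad i=1,2.$$
For $(\by^1,\by^2)\in\Lambda^1\times\Lambda^2$, the empirical measure $j_N(\by^1,\by^2)$ lies in the closed set $\Gamma=\{\tau:\rho(\tau,\mu)\leq6\eps\}$. Since $k$ is finite and continuous on $(K\cap\overline U_1)\times(K\cap\overline U_2)$,
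$$L_N(\by^1,\by^2)\leq L_{m_1}(\by^1)+L_{m_2}(\by^2)+\frac{N^2}2(J+\kappa).$$
Hence $Z_N(\Gamma)\geq\exp[-2n^2c_n-N^2(I^Q(\mu)+\kappa)]$. On the other hand, the upper bound in the LDP and lower semicontinuity give $Z_N(\Gamma)\leq\exp[-N^2(c_N+I^Q(\mu)-\kappa)]$.

Since $2(n/N)^2\leq2/3$ for large $N$, the positive parts satisfy
$$c_N^+\leq\tfrac23c_n^++2\kappa,\qquad\text{where }N/2\leq n<N.$$
By induction $\{c_N^+\}$ is bounded, and then $\limsup_Nc_N^+\leq6\kappa$. Let $\kappa\to0$.
\end{proof}

For a single weight, the free energy asymptotics have a characterization of their own.

\begin{theorem}\label{free}
Let $K$ be compact and extend $Q$ continuously to $\R^d$. The following are equivalent:
\begin{enumerate}
\item $Z_n^{1/n^2}\to e^{-V_Q}$;
\item $\mu_{K,Q}$ is attainable;
\item $\inf_{\MM(E_r)}I^Q\to V_Q$ as $r\to0$.
\end{enumerate}
In this case the empirical measures converge to $\mu_{K,Q}$ almost surely in $\prod_n(K^n,Prob_n)$.
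\end{theorem}

\begin{proof}
The equivalence of 2.\ and 3.\ follows from Theorem \ref{key} and Proposition \ref{global}. Lemma \ref{upper} and Proposition \ref{lower} show that 2.\ implies 1.

Assume 1., and let $G$ be an open neighborhood of $\mu_{K,Q}$. By compactness and uniqueness of the minimizer, $\inf_{G^c}I^Q>V_Q$. So Lemma \ref{upper} gives $\sigma_n(G^c)\leq e^{-cn^2}$ for some $c>0$ and all large $n$. This yields (\ref{lb}) for $\mu_{K,Q}$, hence 2. It also yields almost sure convergence, by the Borel-Cantelli lemma.
\end{proof}

\section{Large deviation principle}

We have seen that $I^Q$ has compact sublevel sets. So condition (a) means that for open $G$ and closed $\Gamma$ in $\MM(K)$,
$$\liminf_{n\to\infty}\frac{\log\sigma_n(G)}{n^2}\geq V_Q-\inf_GI^Q,\qquad\limsup_{n\to\infty}\frac{\log\sigma_n(\Gamma)}{n^2}\leq V_Q-\inf_\Gamma I^Q.$$

\begin{proof}[Proof of Theorem \ref{main}]
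By Proposition \ref{local} and Theorem \ref{key}, each of (b) and (c) says that every $\mu\in\EE(K)$ is attainable.

Assume (a). Proposition \ref{norm} gives $Z_n^{1/n^2}\to e^{-V_Q}$. Together with the lower bound in the LDP this gives (\ref{lb}). By Proposition \ref{lower}, every $\mu\in\EE(K)$ is attainable.

Conversely, assume that every $\mu\in\EE(K)$ is attainable, so that (\ref{lb}) holds on $\EE(K)$. Let $\mu\in\MM(K)$ have $I^Q(\mu)<\infty$. Its normalized restrictions to large balls belong to $\EE(K)$ and converge to $\mu$, and their weighted energies converge to $I^Q(\mu)$ by monotone convergence. Thus $\liminf_nn^{-2}\log Z_n(G)\geq-\inf_GI^Q$ for every open $G$. Lemma \ref{upper} is the matching upper bound. Taking $G=\Gamma=\MM(K)$ gives $Z_n^{1/n^2}\to e^{-V_Q}$, and dividing by $Z_n$ gives (a).

The statement about (d) follows from Proposition \ref{local} and Proposition \ref{global} with $Q=0$.
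\end{proof}

\begin{remark}
The range of $\alpha$ in (d) cannot be enlarged. For $\alpha\leq d-2$, the equilibrium measure of a closed ball $K$ is carried by its boundary sphere. If $\nu$ is surface measure on that sphere, (d) holds and (b) fails.
\end{remark}

We now give two conditions that are easy to check. The first needs no geometric hypothesis on $K$; compare the mass-density theorem in \cite[Section 3]{BLW}. Both have counterparts for orthogonal polynomials in \cite[Section 4.2]{ST}.

\begin{corollary}
The LDP of Theorem \ref{main} holds if
$$\liminf_{r\to0}\frac{\log\nu(B(x,r))}{w(r)}>-\infty$$
for all $x\in K$ outside a Borel set of zero capacity.
\end{corollary}

\begin{proof}
For integers $j\geq d$ let $K_j$ be the set of $x\in K$ with $\nu(B(x,r))\geq e^{-jw(r)}$ for all $r<1/j$. Rational $r$ suffice, so these increasing sets are Borel. If $\mu\in\EE(K)$, then $\mu(K_j)\to1$. The normalized restriction $\mu^j$ of $\mu$ to $K_j$ is carried, for small $r$, by the set (\ref{Er}) formed with $T=j+1$. So $\mu^j$ is attainable. By Theorem \ref{key} it is approximated by $\{E_r\}$ for the original $T$. Since $\mu^j\to\mu$ and $I(\mu^j)\to I(\mu)$, the same is true of $\mu$. Proposition \ref{local} gives (b).
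\end{proof}

On smooth submanifolds, and more generally on Ahlfors regular sets, much faster decay is allowed, and the threshold can be found exactly.

\begin{corollary}\label{ahl}
Let $0<\alpha<m$. Let $K$ be compact and carry a measure $\lambda$ with $\lambda(B(x,t))\asymp t^m$ for $x\in K$ and $0<t\leq1$. The LDP of Theorem \ref{main} holds if
$$\lim_{t\to0}t^m\log\nu(B(x,t))=0\quad\text{for $\lambda$-a.e. }x.$$
It fails for some $\nu$ satisfying $\nu(B(x,t))\geq\exp(-At^{-m})$ for a constant $A$, all $x\in K$ and all $t\leq1$.
\end{corollary}

\begin{proof}
Let $B=B(z,R)$ with $z\in K$ and $R\leq1/4$. Implied constants below do not depend on $z,R,r$. We have $\Cp(K\cap B)\asymp R^\alpha$, the lower bound coming from the measure $\lambda|_B$.

For small $r$ define $t\geq r$ by $(R/t)^m=(R/r)^\alpha$. By hypothesis, for small $r$, the points $x\in K\cap B(z,R/2)$ with $\nu(B(x,t))\geq e^{-Tw(r)/2}$ carry at least half of $\lambda(B(z,R/2))$. A maximal $10t$-separated set $x_1,\dots,x_N$ of such points therefore has $N\gtrsim(R/t)^m$.

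Cover $B(x_i,t)$ by $O(r^{-d})$ balls of radius $r/2$ centered in it. For small $r$ one of them, $B_i$, has $\nu(B_i)>e^{-Tw(r)}$. Then $B_i\subset E_r\cap B(x_i,2t)\subset B$. Normalized Lebesgue measure on $\bigcup_iB_i$ has energy
$$\lesssim\frac{r^{-\alpha}}N+\frac1{N^2}\sum_{i\neq j}|x_i-x_j|^{-\alpha}\lesssim R^{-\alpha}.$$
Here we summed over dyadic shells, using $m>\alpha$ and the fact that $B(x_i,s)$ contains $\lesssim(s/t)^m$ of the points when $s\geq t$. This proves (c).

For the last assertion let $X_l$ be a maximal $2^{-l}$-separated subset of $K$, and put $\nu=\sum_{l\geq0}\exp(-2^{lm})\sum_{x\in X_l}\delta_x$. This measure has the stated lower bound. For small $r$, the levels with $2^{lm}>2Tr^{-\alpha}$ have total mass less than $e^{-Tw(r)}$. Hence $E_r\cap B$ is covered by $N\lesssim R^mr^{-\alpha}$ balls of radius $r$, centered at points of the other levels. By the Cauchy-Schwarz inequality, a probability measure on their union has energy at least $(2r)^{-\alpha}/N$. Thus $\Cp(E_r\cap B)\lesssim R^m$, and (b) fails for small $R$.
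\end{proof}

\section{Bernstein-Markov measures and regular measures}

Let $K$ be compact and, for the moment, $\alpha>0$. Following \cite{BLW}, we call $\nu$ a {\it strong Bernstein-Markov measure} if for every $Q\in C(K)$ there are constants $M_n$ with $M_n^{1/n}\to1$ such that $\sup_Ke^{-nu}\leq M_n\int e^{-nu}d\nu$ for all functions
\begin{equation}\label{un}
u(y)=\frac1n\sum_{j=2}^nW(y-x_j)+2Q(y),\qquad x_2,\dots,x_n\in K.
\end{equation}
Unlike the LDP, this property is sensitive to isolated points of $K$. We say that $K$ {\it has no thin points} if every nonempty set of the form $\{y\in K:U^\xi(y)+f(y)<0\}$, with $\xi\in\MM(K)$ and $f\in C(K)$, has positive capacity.

The sets of Corollary \ref{ahl} have no thin points. Indeed, for $x\in K$ the $\lambda$-average of $W(\cdot-z)$ over $B(x,t)$ is at most a constant times $W(x-z)$. So the averages of $U^\xi$ tend to $U^\xi(x)$, when this is finite, by dominated convergence.

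\begin{theorem}\label{bm}
Let $0<\alpha<d$ and let $K$ be compact and of positive capacity.
\begin{enumerate}
\item If $r^\alpha\log\inf_{x\in K}\nu(B(x,r))\to0$ as $r\to0$, then $\nu$ is a strong Bernstein-Markov measure. In particular, $K$ carries a discrete strong Bernstein-Markov measure.
\item If $K$ has no thin points, then $\nu$ is a strong Bernstein-Markov measure if and only if the equivalent conditions of Theorem \ref{main} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
The potential $U^{\mu_K}$ is at most $I(\mu_K)$ on $\supp\mu_K$, hence at most $2^\alpha I(\mu_K)$ everywhere \cite[Theorem 1.5]{La}.

To prove 1., let $y_0$ minimize the function (\ref{un}) on $K$. From $u(y_0)\leq\int u\,d\mu_K$ we get $\frac1n\sum_jW(y_0-x_j)\leq A$, where $A=2^\alpha I(\mu_K)+4\|Q\|_K$. Thus $|y_0-x_j|\geq(An)^{-1/\alpha}$ for all $j$. Fix $\eps\in(0,1)$ and let $r=\eps(An)^{-1/\alpha}$. For $y\in K\cap B(y_0,r)$ we have $|y-x_j|\geq(1-\eps)|y_0-x_j|$, so
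$$u(y)\leq u(y_0)+A\bigl((1-\eps)^{-\alpha}-1\bigr)+o(1)$$
uniformly as $n\to\infty$. Since $\nu(B(y_0,r))\geq e^{-o(n)}$ and $\eps$ is arbitrary, the first claim follows. For the second, take $\nu=\sum_l2^{-l}\nu_l$, where $\nu_l$ is the uniform probability measure on a maximal $2^{-l}$-separated subset of $K$. Then $\nu(B(x,r))\geq cr^{d+1}$ for $x\in K$ and small $r$.

In 2., the Bernstein-Markov property implies (a) by \cite[Theorem 1.1]{BLW}; if $d=2$, regard $K$ as a subset of $\R^3$ for this step. Conversely, assume (b). Let $u_n$ be functions of the form (\ref{un}), for $n$ in some infinite set, and let $\eps\in(0,1)$. It suffices to show that along a subsequence
\begin{equation}\label{goal}
\nu\{y\in K:\ u_n(y)\leq\min\nolimits_Ku_n+4\eps\}\geq\tfrac12e^{-\eps n}.
\end{equation}
Write $u_n=U^{\xi_n}+2Q$ with $\xi_n=\frac1n\sum_{j\geq2}\delta_{x_j}$, and pass to a subsequence with $\xi_n\to\xi\in\MM(K)$. Let $m=\min_K(U^\xi+2Q)$, which is finite because $U^{\mu_K}$ is bounded. By lower semicontinuity of $W$, $\liminf_n\min_Ku_n\geq m$. Since $K$ has no thin points, there is $\mu\in\EE(K)$ with $U^\xi+2Q<m+\eps$ $\mu$-a.e. Take $\tau_n$ from Lemma \ref{tau} with $\eta=\eps$.

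Choose $\kappa>0$ with $\kappa+2^\alpha\kappa/\eps\leq1/4$, and define
$$g_n(x)=\int_{B(x,4\delta)}W_n(x-y)\,d\tau_n(y),\qquad h_n(y)=\int_{B(y,2\delta)}W_n(y-z)\,d\xi_n(z).$$
By (\ref{tauui}) we can fix $\delta$ so that $\int g_n\,d\tau_n\leq\kappa^2$ for large $n$. The closed set $Y_n=\{g_n\leq\kappa\}$ then has $\tau_n(Y_n)\geq1-\kappa$. If $z^*$ is a point of $Y_n$ nearest to $z$, then $|y-z^*|\leq2|y-z|$ for all $y\in Y_n$. Hence
$$\int_{Y_n\cap B(z,2\delta)}W_n(y-z)\,d\tau_n(y)\leq2^\alpha g_n(z^*)\leq2^\alpha\kappa\quad\text{for every }z.$$
Integrating against $\xi_n$ gives $\int_{Y_n}h_n\,d\tau_n\leq2^\alpha\kappa$, and so $\tau_n\{h_n\geq\eps\}\leq1/4$.

If $h_n(y)<\eps$, no term of $h_n(y)$ is truncated, since a truncated term would contribute $1$. With $\chi_\delta$ as in Lemma \ref{ui}, we then have $u_n(y)\leq\eps+v_n(y)$, where $v_n=((1-\chi_\delta)W)*\xi_n+2Q$. The functions $v_n$ converge uniformly on $K$ to a continuous function $v\leq U^\xi+2Q$. The relatively open set $\{v<m+\eps\}$ has full $\mu$-measure, so its $\tau_n$-measure tends to $1$. Thus, for large $n$, $u_n\leq m+3\eps\leq\min_Ku_n+4\eps$ on a set of $\tau_n$-measure at least $1/2$. As $\tau_n\leq e^{\eps n}\nu$, this proves (\ref{goal}).
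\end{proof}

For the rest of the section let $d=2$, $\alpha=0$ and $Q=0$, and write $\cp E=\exp(-\inf_{\MM(E)}I)$ for logarithmic capacity. Let $K=\supp\nu\subset\C$ be compact with $\cp K>0$. Let $a_n$ be the least $L^2(\nu)$ norm of a monic polynomial of degree $n$. The measure $\nu$ is {\it regular}, written $\nu\in\mathbf{Reg}$, if $a_n^{1/n}\to\cp K$. When $K$ is regular for the Dirichlet problem, this is equivalent to the Bernstein-Markov property for polynomials \cite[Chapter 3]{ST}.

Condition (\ref{lam}) below, for some $T$, is the criterion $\Lambda^*$, and its sufficiency is due to Stahl and Totik \cite[Theorem 4.2.3]{ST}. The survey \cite{To1} notes the lack of a characterization of $\mathbf{Reg}$ by the size of the measure, and the necessity of $\Lambda^*$ is asked in \cite[Section 9]{BLPW}.

\begin{corollary}\label{reg}
We have $\nu\in\mathbf{Reg}$ if and only if
\begin{equation}\label{lam}
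\lim_{r\to0}\cp\{z\in\C:\ \nu(B(z,r))\geq r^T\}=\cp K
\end{equation}
for some $T>0$. In that case (\ref{lam}) holds for every $T>2$.
\end{corollary}

\begin{proof}
The set in (\ref{lam}) contains the set (\ref{Er}) with the same $T$, and is contained in the one with any larger $T$. By Theorem \ref{free} it is therefore enough to show that $\nu\in\mathbf{Reg}$ if and only if $Z_n^{1/n^2}\to\cp K$.

Expanding the Vandermonde determinant in monic orthogonal polynomials gives Heine's formula $Z_n=n!\prod_{j<n}a_j^2$. Put $b_j=\log a_j-j\log\cp K$. We must show that $b_n=o(n)$ if and only if $\sum_{j<n}b_j=o(n^2)$. One implication is clear.

For the other, comparison with Chebyshev polynomials gives $b_j\leq o(j)$, and multiplication by $z$ gives $b_{j+1}\leq b_j+A$ for some $A>0$. Suppose $b_n\leq-\eta n$ for some $\eta>0$ and infinitely many $n$. For such $n$ we have $b_j\leq-\eta n/2$ for $n\leq j\leq N:=\lfloor(1+\eta/(2A))n\rfloor$. Then $\sum_{j<N}b_j\leq-cN^2$ for some $c>0$ and infinitely many $N$, a contradiction.
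\end{proof}

\begin{remark}
If the centers in (\ref{lam}) are restricted to $K$, the condition is no longer necessary, even for regular $K$. Let $K$ be the union of the unit circle and closed discs of radii $\ell_l\leq l^{-3}$ about the points $z_{l,j}=(1-1/l)e^{2\pi ij/l}$, for $l\geq2$ and $1\leq j\leq l$. Let $\nu$ spread mass $e^{-\sqrt l}$ uniformly on each disc of level $l$. For a polynomial $p$ of degree less than $l$, subharmonicity and the discrete Parseval identity give
$$\int|p|^2d\nu\geq e^{-\sqrt l}\sum_j|p(z_{l,j})|^2\geq\tfrac1{16}e^{-\sqrt l}\,\|p\|_K^2.$$
So $\nu\in\mathbf{Reg}$. For $|z|=1$, however, $\nu(B(z,r))\leq\sum_{l\geq1/(2r)}le^{-\sqrt l}=o(r^T)$ for every $T$. If the radii are small enough, the union of the discs has capacity less than $1/2$ \cite[Theorem 5.1.4]{R}, whereas $\cp K=1$.
\end{remark}

The last corollary gives, for bounded weights on an interval, a characterization of the form conjectured by Erd\H os; see \cite{To2} for the history. We write $|N|$ for linear Lebesgue measure.

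\begin{corollary}
Let $d\nu=v\,dx$ have support $[-1,1]$, where $v\geq0$ is a bounded Borel function on $[-1,1]$. Then $\nu\in\mathbf{Reg}$ if and only if
\begin{equation}\label{erd}
\lim_{r\to0}\ \inf\bigl\{\cp(\{v>0\}\setminus N):\ N\text{ Borel},\ |N|\leq r\bigr\}=\tfrac12.
\end{equation}
\end{corollary}

\begin{proof}
By the Lebesgue differentiation theorem, $|\{v>0\}\setminus E_r|\to0$. So (\ref{erd}) implies (\ref{lam}).

Conversely, let $\nu\in\mathbf{Reg}$. By Theorem \ref{free} and the preceding proof, $\mu_K$ is attainable. Given Borel sets $N_r$ with $|N_r|\leq r$, put
$$F_r=\{v>0\}\setminus N_r,\qquad D_r=\{x\in[-1,1]:\ |F_r\cap B(x,r)|\leq r^2\}.$$
For $r\leq1$, the set $D_r$ is covered by at most $3/r$ balls $B(x,r)$ with $x\in D_r$. Hence $|D_r\cap F_r|\leq3r$ and $\nu(D_r)\leq4r\sup v$. For $x\in[-1,1]\setminus D_r$, normalized Lebesgue measure on $F_r\cap B(x,r)$ has density at most $r^{-2}$. Its potential is therefore at most $\log(2e/r^2)$, which is at most $3w(r)$ for small $r$. By Proposition \ref{nec}, $\{F_r\}$ approximates $\mu_K$. Thus $\cp F_r\to\cp[-1,1]=1/2$.
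\end{proof}

\section{Open problems}
The results above leave the following questions.
\begin{enumerate}
\item When (b) fails, subsequences of $\{\sigma_n\}$ may satisfy large deviation principles with other rate functions. Which rate functions occur?
\item We have treated only the temperature scaling of \cite{BLW}. What replaces (b) if the exponent in (\ref{ens}) is multiplied by an arbitrary sequence $\beta_n$ with $n\beta_n\to\infty$?
\item Is there a geometric description of the strong Bernstein-Markov measures on compact sets that have thin points?
\item Does Corollary \ref{reg} have an analogue for polynomials in several complex variables?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Be1} R. J. Berman, On large deviations for Gibbs measures, mean energy and Gamma-convergence, {\it Constr. Approx.} 48 (2018).
\bibitem{Be2} R. J. Berman, Priors leading to well-behaved Coulomb and Riesz gases versus zeroth-order phase transitions -- a potential-theoretic characterization, {\it Electron. J. Probab.} 26 (2021); arXiv:1811.10249.
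\bibitem{BLPW} T. Bloom, N. Levenberg, F. Piazzon and F. Wielonsky, Bernstein-Markov: a survey, {\it Dolomites Res. Notes Approx.} 8 (2015); arXiv:1512.00739.
\bibitem{BLW2} T. Bloom, N. Levenberg and F. Wielonsky, Logarithmic potential theory and large deviation, {\it Comput. Methods Funct. Theory} 15 (2015); arXiv:1407.7481.
\bibitem{BLW} T. Bloom, N. Levenberg and F. Wielonsky, A large deviation principle for weighted Riesz interactions, {\it Constr. Approx.} 47 (2018); arXiv:1610.08422. Numbering follows the arXiv version.
\bibitem{BHS} S. V. Borodachov, D. P. Hardin and E. B. Saff, {\it Discrete Energy on Rectifiable Sets}, Springer, 2019.
\bibitem{CGZ} D. Chafa\"i, N. Gozlan and P.-A. Zitt, First-order global asymptotics for confined particles with singular pair repulsion, {\it Ann. Appl. Probab.} 24 (2014).
\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in {\it Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.
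\bibitem{DLR} P. Dupuis, V. Laschos and K. Ramanan, Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials, {\it Electron. J. Probab.} 25 (2020).
\bibitem{GZ} D. Garc\'ia-Zelada, A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures on manifolds, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019); arXiv:1703.02680.
\bibitem{He} L. I. Hedberg, Non-linear potentials and approximation in the mean by analytic functions, {\it Math. Z.} 129 (1972).
\bibitem{La} N. S. Landkof, {\it Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{P} F. Piazzon, Some results on the rational Bernstein Markov property in the complex plane, arXiv:1502.03256.
\bibitem{R} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
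\bibitem{ST} H. Stahl and V. Totik, {\it General Orthogonal Polynomials}, Cambridge University Press, 1992.
\bibitem{To1} V. Totik, Orthogonal polynomials, {\it Surv. Approx. Theory} 1 (2005); arXiv:math/0512424.
\bibitem{To2} V. Totik, Erd\H os on polynomials, in {\it Erd\H os Centennial}, Springer, 2013.
\end{thebibliography}

\end{document}
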